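\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dep}{dp}

\begin{document}
\title{Noncoprime groups of automorphisms\\ with fixed points of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a nontrivial nilpotent group $A$ act by automorphisms on the finite
solvable group $G$, with no assumption on their orders. We prove that the
index of the Fitting subgroup $F_{\kappa\ell(A)}(G)$ in $G$ is bounded in
terms of $|A|$ and the rank of $C_G(A)$. Here $\kappa$ is an absolute constant
and $\ell(A)$ is the composition length of $A$. This extends the theorems of
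Hartley--Isaacs and Mazurov--Khukhro to noncoprime actions. It also holds for
solvable $A$ acting coprimely, where it replaces the exponential bound of the
latter theorem by a linear one.
\end{abstract}

\section{Introduction}

Groups are finite except in the Corollary below. We write $f(G)$ for the
Fitting length of a solvable group $G$, $F_n(G)$ for its $n$-th Fitting
subgroup, and $\ell(A)$ for the number of prime factors of $|A|$, counted with
multiplicity. A group has rank at most $r$ if each of its subgroups can be
generated by $r$ elements.

Let $A$ act on the solvable group $G$. Since the work of Thompson \cite{Th} and
Turull \cite{Tu} one expects that, when $C_G(A)$ is small, the Fitting length of
$G$ is controlled by $\ell(A)$ apart from a small quotient. For coprime actions
this is expressed by the following two theorems. The first is due to Hartley
and Isaacs \cite{HI}. The second is due to Mazurov and Khukhro \cite{MK}, and we
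give it with the improved function of \cite[Corollary 5.2]{KS}.\medskip

\textit{Let the solvable group $A$ act coprimely on the solvable group $G$.}

$(i)$ \textit{The index $|G:F_{2\ell(A)+1}(G)|$ is bounded in terms of $|A|$ and
$|C_G(A)|$.}

$(ii)$ \textit{For $n=4^{\ell(A)}+2\ell(A)-1$, the index $|G:F_n(G)|$ is bounded in
terms of $|A|$ and the rank of $C_G(A)$.}\medskip

If coprimeness is dropped then $A$ has to be nilpotent, because every other
group acts fixed point freely on solvable groups of unbounded Fitting length
\cite{BH}. For nilpotent $A$ with $C_G(A)=1$, Dade \cite{Da} bounded $f(G)$ by an
exponential function of $\ell(A)$. A quadratic bound for cyclic $A$ is in
\cite{Ja}, and linear bounds under further hypotheses are in \cite{GE}. Much
less is known when $C_G(A)\neq1$. Hartley and Turau \cite{HT} obtained an
analogue of $(i)$ for cyclic $A$ of prime power order, and Khukhro \cite{Kh1}
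treated centralizers of given rank for $A$ of prime order. Recently Khukhro
\cite{Kh2} solved a problem of Hartley by proving:\medskip

\textit{If $A$ is cyclic, then $f(G)$ is bounded in terms of $|A|$ and
$|C_G(A)|$.}\medskip

He asked there whether some subgroup of bounded index has Fitting length
bounded in terms of $|A|$, or even $\ell(A)$, alone. In other words, does $(i)$
survive without coprimeness? The same problem arises for $(ii)$. There, as far
as we know, not even a bound for $f(G)$ in terms of $|A|$ and the rank was
available for general cyclic $A$. The present paper solves the problem in this
stronger form, for all nilpotent groups $A$ and with a linear bound.\medskip

\noindent\textbf{Theorem} \textit{There is an absolute constant $\kappa$ with the
following property. Let a nontrivial solvable group $A$ act by automorphisms on
the solvable group $G$, and suppose that $A$ is $p$-nilpotent for every prime $p$
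dividing $|G|$. If $C_G(A)$ has rank at most $r$, then $|G:F_{\kappa\ell(A)}(G)|$
is bounded in terms of $|A|$ and $r$.}\medskip

The hypothesis holds when $A$ is nilpotent, and also when the action is
coprime. The linear growth in $\ell(A)$ is best possible, and the rank of
$C_G(A)$ cannot be replaced by its exponent or derived length; examples are
given at the end. Our constant $\kappa$ is large, so the conjecture that
$f(G)\leq\ell(A)$ for fixed point free nilpotent $A$ is not settled here.\medskip

\noindent\textbf{Corollary} \textit{If a periodic locally solvable group has a
finite nilpotent subgroup $A\neq1$ whose centralizer has finite rank, then it has
a subgroup of finite index with a normal series of length $\kappa\ell(A)$ whose
factors are locally nilpotent.}\medskip

The plan of the proof comes from the paper of Ercan and G\"ulo\u{g}lu \cite{EG}
on Frobenius groups of automorphisms. They separate the irreducible modules
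having fixed points from the others. The former are few and small, and so cost
only a bounded index, while the latter are handled as in the fixed point free
case. The smallness comes from \cite[Theorem B]{HI}, which needs coprimeness. We
therefore draw the line elsewhere, according to the \emph{proportion} of fixed
points. If $A$ has a normal $p$-complement $A_{p'}$ and $V$ is an $A$-module in
characteristic $p$, put
\[
\fix(V)=\dim C_V(A_{p'})/\dim V .
\]
Modules for which this ratio is large are small for trivial reasons. The
others are handled by the next result, which is the main part of the
work.\medskip

\noindent\textbf{Proposition} \textit{There is an absolute constant $\kappa_0$
with the following property. Let $A\neq1$ be a subgroup and $N$ a normal
subgroup of a solvable group $\Gamma$, with $A$ $p$-nilpotent for every prime $p$
dividing $|N|$. Put $\delta=(100\cdot20^{\ell(A)}|A|^2)^{-1}$. If
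$\fix(V)\leq\delta$ for every chief factor $V$ of $\Gamma$ lying in $N$ and not
centralized by $N$, then $f(N)\leq\kappa_0\ell(A)$.}\medskip

Its proof studies the stabilizer in $A$ of a random point of a transitive
$\Gamma$-set. It needs no $A$-invariant Sylow subgroups or towers.

\section{Preliminaries}

We begin with the published results that will be used.

\begin{lemma}\label{known}
$(a)$ \textup{(Thompson, \cite[Theorem 5.3.11]{Go})} A $p$-group $P$ has a
characteristic subgroup $L$ of class at most $2$, called critical, such that
$C_P(L)=Z(L)$ and $L/Z(L)$ is elementary abelian.

$(b)$ \textup{(\cite[Theorem 3.9]{MW})} Solvable permutation groups and solvable
completely reducible linear groups of degree $n$ have derived length
$O(\log 2n)$.

$(c)$ \textup{(Mal'cev, \cite[Theorem 3.6]{We})} A solvable completely reducible
linear group of degree $n$ has an abelian normal subgroup of index bounded in
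terms of $n$.

$(d)$ \textup{(\cite[Lemma 5]{Ro})} A $p$-group of automorphisms of an abelian
$p$-group of rank $n$ has rank bounded in terms of $n$.
\end{lemma}

The estimate in part $(a)$ of the next lemma is well known; compare \cite{GM}.

\begin{lemma}\label{quarter}
$(a)$ A solvable primitive linear group $H$ on a finite vector space $E$ has a
normal subgroup $L$ of class at most $2$ with $C_H(L)=Z(L)$. Moreover
$\dim[E,g]\geq\frac14\dim E$ for $1\neq g\in H$.

$(b)$ A permutation $g\neq1$ normalizing a transitive group $L$ of class at most
$2$ moves at least a quarter of the points.
\end{lemma}

\begin{proof}
In $(a)$ let $L$ be a product of critical subgroups of the Sylow subgroups of
$F(H)$. The Fitting subgroup of $C_H(L)$ is its central subgroup $Z(L)$, so
$C_H(L)=Z(L)$.

Let $s(g)$ be $\dim[E,g]/\dim E$ in $(a)$, and the proportion of moved points in
$(b)$. Then $s([g,x])\leq2s(g)$. If $z\neq1$ centralizes $L$ then $s(z)=1$: in
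$(a)$ because $Z(L)$ acts homogeneously, and in $(b)$ because $L$ is transitive.
If $g$ does not centralize $L$, then some $[g,x]$ or $[g,x,x']$ with $x,x'\in L$
is a nonidentity element of $Z(L)$. Hence $s(g)\geq\frac14$.
\end{proof}

\begin{lemma}\label{orbit}
There is an absolute constant $c_0\geq1$ with the following property. Let $H$ be
a solvable irreducible linear group on a finite vector space $E$, let
$f(H)\geq d\geq1$, and put $\varepsilon=c_02^{-d/c_0}$. Then $H$ has an orbit
$\mathcal O$ of nonzero vectors such that the following hold.

$(a)$ Let $T$ be a subgroup of the affine group $E\rtimes H$, and choose $x\in E$
and $v\in\mathcal O$ independently and uniformly. The probability that
$\ell(T)-\ell(T_x)\leq d$ and that the linear part of $T_x$ does not fix $v$ is at
most $\varepsilon$.

$(b)$ Every $S\leq H$ with $\ell(S)\leq d$ has a subgroup $S^\circ$ which fixes
all but a proportion at most $\varepsilon$ of $\mathcal O$, and is such that
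$|S|\leq\varepsilon|[E,s]|^{1/2}$ for all $s\in S\setminus S^\circ$.
\end{lemma}

\begin{proof}
Write $E=E_1\oplus\dots\oplus E_n$, where $H$ permutes the $E_i$ transitively and
the stabilizer of $E_1$ induces a primitive group $H_1$ on it. Let $\mathcal O$
be the orbit of a nonzero vector of $E_1$. Take $L\trianglelefteq H_1$ as in
Lemma \ref{quarter}. Its centre $Z$ is cyclic and spans a field $\FF_q$. Put
$e=\dim_{\FF_q}E_1$ and $b=ne$, so that $|E|=q^b$. The group $C_{H_1}(Z)$ is
$\FF_q$-linear and $H_1/C_{H_1}(Z)$ is abelian. By Lemma \ref{known}$(b)$ there is
an absolute constant $c_1$ with
\begin{equation}\label{db}
d\leq c_1\log_2(2b).
\end{equation}

The absolutely irreducible constituents of $L$ on $E_1$ have degree
$|L:Z|^{1/2}$, so $|L:Z|\leq e^2$. Also $H_1/Z$ embeds in $\mathrm{Aut}\,L$. An
automorphism of $L$ of prime order acts nontrivially on $Z$ or on $L/Z$, or else
its order divides $|Z|$. Hence every prime dividing $|E||H|$ is at most
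$\max\{q,b^2\}\leq q^{2\log_2(2b)}$. A product of at most $d$ such primes is
therefore at most $I=q^{2c_1(\log_2 2b)^2}$.

Put $y=b^{1/3}$. There is an absolute constant $b_0$ such that
$4y^2I\leq q^{y^2/32}$ whenever $b\geq b_0$. By \eqref{db} we can choose $c_0$ so
that $\varepsilon\geq(2+d)/y$ in all cases, and $\varepsilon\geq1$ when $b<b_0$.
If $\varepsilon\geq1$ there is nothing to prove, with $S^\circ=S$. So let
$b\geq b_0$.

For an element or subgroup $X$ of $H$, let $\mu(X)$ be the proportion of the
$E_i$ not centralized by $X$. For affine maps we apply $\mu$ to linear parts.
Clearly $X$ moves a proportion at most $\mu(X)$ of $\mathcal O$. Considering the
cycles of $g\in H$ on the $E_i$ and using Lemma \ref{quarter}$(a)$, we get
$|[E,g]|\geq|E|^{\mu(g)/4}$. Call $g$ \emph{big} if $\mu(g)>1/(4y)$. Then
$|[E,g]|>q^{y^2/16}$.

$(a)$ Suppose that $\ell(T)-\ell(T_x)\leq d$ and $\mu(T_x)>1/y$. An $E_i$ which is
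not centralized by $T_x$ is centralized by at most half of its elements. So the
mean of $\mu(g)$ over $T_x$ exceeds $1/(2y)$, and a proportion at least $1/(4y)$
of $T_x$ is big. Thus $x$ is fixed by at least $|T|/(4yI)$ big elements of $T$. A
big element fixes a proportion at most $q^{-y^2/16}$ of $E$. Hence such points
$x$ form a proportion at most $4yIq^{-y^2/16}\leq1/y$ of $E$. If instead
$\mu(T_x)\leq1/y$, then $T_x$ moves $v$ with probability at most $1/y$. The total
is at most $2/y\leq\varepsilon$.

$(b)$ Let $S^\circ$ be generated by the elements of $S$ which are not big. At
most $d$ of them suffice, so $\mu(S^\circ)\leq d/(4y)\leq\varepsilon$. Any
$s\in S\setminus S^\circ$ is big, and so
$|[E,s]|^{1/2}>q^{y^2/32}\geq yI\geq|S|/\varepsilon$.
\end{proof}

\begin{lemma}\label{average}
Let a group $H$ act irreducibly on a vector space $Y$, and let $W$ be a subspace.
In any orbit of nonzero vectors, the proportion lying in $W$ is at most
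$\dim W/\dim Y$.
\end{lemma}

\begin{proof}
Choose a basis of $Y$ inside the orbit. Each $H$-translate of this basis has at
most $\dim W$ members in $W$. Now average over $H$.
\end{proof}

The following estimate is standard.

\begin{lemma}\label{char}
Let $D$ be a normal subgroup of class at most $2$ of a group $D\langle s\rangle$,
and put $E=D/Z(D)$. If $\psi$ is the character of a complex representation of
$D\langle s\rangle$ in which $Z(D)$ acts faithfully by scalars, then
$|\psi(s)|\leq\psi(1)|[E,s]|^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is irreducible. The group $D$ has a unique irreducible
character with the given central character, and its degree is $|E|^{1/2}$. As
$D\langle s\rangle/D$ is cyclic, $\psi$ extends it. A transversal of $Z(D)$ in $D$
gives a basis of the full matrix algebra, which conjugation by $s$ permutes up to
roots of unity. Taking the trace gives $|\psi(s)|^2\leq|C_E(s)|$.
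\end{proof}

Finally, let $\rk(X)$ be the largest rank of an elementary abelian section of
$X$. It is at most the rank of $X$, and is subadditive on extensions.

\begin{lemma}\label{rank}
Let $A$ and $G$ be as in the Theorem, assuming only that $\rk(C_G(A))\leq r$.
Then $\rk(C_{O_p(G)}(A_{p'}))$, for $p$ dividing $|G|$, and $\rk(C_{G/F(G)}(A))$
are bounded in terms of $|A|$ and $r$.
\end{lemma}

\begin{proof}
We first show that $\rk(P)$ is bounded for every $A$-invariant $p$-subgroup $P$ of
$C_G(A_{p'})$; this gives the first claim. The group $A$ acts on $P$ as a
$p$-group. Let $X$ be a maximal $A$-invariant abelian normal subgroup of $P$. Then
$C_P(X)=X$. The module $\Omega_1(X)$ has fixed space of dimension at most $r$, so
its dimension is at most $|A|r$. Now apply Lemma \ref{known}$(d)$ to $P/X$.

For the second claim, factor out the Hall $\pi(A)'$-subgroup of $F(G)$, where
coprimeness applies, and then the remaining Sylow subgroups one at a time. It is
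thus enough to bound $\rk(C_{G/K}(A))$ for an $A$-invariant normal $p$-subgroup
$K$. Let $D$ be the intersection of $C_G(A_{p'})$ with the preimage of
$C_{G/K}(A)$. Then $D$ covers $C_{G/K}(A)$, and $[D,A]\leq K_0=D\cap K$.

A Sylow $p$-subgroup of $D$ contains $K_0$, so it is $A$-invariant and its rank is
bounded. Let $Q$ be a Sylow $q$-subgroup of $D$ with $q\neq p$. Then
$Q_0=C_Q(K_0)=O_q(K_0Q)$ is $A$-invariant, and $[Q_0,A]\leq Q_0\cap K_0=1$. Hence
$\rk(Q_0)\leq r$. The group $Q/Q_0$ acts faithfully on the space
$K_0/\Phi(K_0)$ of bounded dimension. It is monomial over the algebraic closure,
so its rank is bounded too. Thus $\rk(D)$ is bounded.
\end{proof}

\section{Proof of Proposition}

Put $\ell=\ell(A)$, fix an integer $c\geq2c_0\log_2(1600c_0)$, and set
\[
\lambda=(0.95)^{1/(c+1)},\qquad B_j=20^{\ell}\lambda^{j-1}\quad(j\in\mathbb Z).
\]
Let $k$ be the least integer with $B_k<1$. Then $k\leq61(c+1)\ell$, so it is
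enough to show that $f(N)\leq k$. Assume this is false. Replacing $N$ by
$F_{k+1}(N)$, we may suppose that $f(N)=k+1$. Let $N_0=N$, and let $N_{i+1}$ be
the nilpotent residual of $N_i$.

For a transitive $\Gamma$-set $\Delta$, let $\dep(\Delta)$ be the largest $i$ such
that $N_i$ acts nontrivially on $\Delta$, or $-1$ if there is none. For $X\leq A$
put $w(X)=20^{\ell(X)}$, so that passing to a proper subgroup divides $w$ by at
least $20$. Define
\[
u(\Delta)=\EE[w(A_\omega)],
\]
where $\omega$ is a uniformly random point of $\Delta$ and $A_\omega$ is its
stabilizer in $A$. We write $\EE[\xi;\mathcal E]$ for the expectation of $\xi$
times the indicator of an event $\mathcal E$.

Let $M$ be the maximum of $u(\Delta)/B_{\dep(\Delta)}$ over all transitive
$\Gamma$-sets. Suppose that it is attained at $\Omega$, and put
$j=\dep(\Omega)\leq k$. The regular $\Gamma$-set has $u=1$ and $\dep=k$, so $M>1$.
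Since $u\leq20^\ell=B_1$, we have $j\geq2$. Put $\beta=MB_{j-c-1}$. Then
\begin{equation}\label{goal}
\beta\geq1\qquad\text{and}\qquad u(\Omega)=0.95\,\beta .
\end{equation}
We shall contradict the last equality.

Call $\Delta$ \emph{deep} if $\dep(\Delta)\geq j-c-1$. A deep set has
$u(\Delta)\leq\beta$. To a set $\Delta$ which is not deep we attach the numbers
\[
i=\dep(\Delta),\qquad d=j-i-3\geq1,\qquad\varepsilon=c_02^{-d/c_0}\geq20^{-d}.
\]
As $\lambda^{-1}\leq2^{1/(2c_0)}$ and $j-i>c$, we get
\begin{equation}\label{error}
\varepsilon\,u(\Delta)\leq\varepsilon\lambda^{i-j}MB_j
\leq8c_02^{-(j-i)/(2c_0)}MB_j\leq\beta/200 .
\end{equation}
Moreover $N_{j-3}\leq N_{i+1}$, and $N_{i+1}$ fixes every point of $\Delta$.
Suppose that a point stabilizer acts irreducibly on a finite vector space $E$
which is not centralized by $N_{j-3}$. Then $N_{i+1}$ induces on $E$ a group of
Fitting length at least $d$, so Lemma \ref{orbit} applies with these $d$ and
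$\varepsilon$. Transport $E$ and the orbit $\mathcal O$ to the other points of
$\Delta$. We obtain a transitive $\Gamma$-set $\Delta\ast E$, consisting of pairs
formed by a point of $\Delta$ and a vector in its copy of $\mathcal O$. Since
$\mathcal O$ spans $E$, \emph{the set $\Delta\ast E$ is deep.}\medskip

\textbf{Step 1.} \textit{Let $\Lambda$ be a transitive $\Gamma$-set. Let
$L\leq N_{j-1}$ be a normal subgroup of $\Gamma$ inducing on $\Lambda$ a
nontrivial group of prime power order, and let $\Delta$ be the set of $L$-orbits.
Then there is a deep $\Gamma$-set $\Sigma$, with a $\Gamma$-map onto $\Delta$,
which has the following property. If $O\in\Delta$ is uniformly random, and
$\omega\in O$ and $\sigma\in\Sigma$ lying over $O$ are then chosen independently
and uniformly, we have}
\begin{equation}\label{anc}
\EE[w(A_\omega);\,A_\omega\not\leq A_\sigma]\leq\beta/100 .
\end{equation}

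If $\Delta$ is deep, take $\Sigma=\Delta$. Otherwise fix $O\in\Delta$, and let
$\bar O$ be a primitive quotient of the $\Gamma_O$-set $O$ with $|\bar O|>1$. As
$\Gamma$ is solvable, $\bar O$ is an affine space whose translation module $E$ is
irreducible for $\Gamma_O$. If $N_{j-2}$ centralized $E$, it would act on $\bar O$
by translations. Then $N_{j-1}$ would act trivially on $\bar O$, whereas $L$ is
transitive. So we may take $\Sigma=\Delta\ast E$.

Condition on $O$. Let $T$ be the affine group induced by $A_O$ on $\bar O$, and
let $x$ be the image of $\omega$. If $\ell(T)-\ell(T_x)>d$, then
$w(A_\omega)\leq\varepsilon w(A_O)$. By Lemma \ref{orbit}$(a)$, the probability
that $\ell(T)-\ell(T_x)\leq d$ and $A_\omega\not\leq A_\sigma$ is at most
$\varepsilon$. The left side of \eqref{anc} is therefore at most
$2\varepsilon u(\Delta)$, and \eqref{error} completes the step.\medskip

\textbf{Step 2.} \textit{Let $\FF$ be an algebraically closed field of
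characteristic $p$ dividing $|N|$. Let $V$ be an irreducible $\FF\Gamma$-module
which is centralized by $N_j$ but not by $N_{j-1}$, and has $\fix(V)\leq\delta$.
Then $u(\Lambda)\leq0.85\,\beta$ for every $\Gamma$-orbit $\Lambda$ of nonzero
vectors of $V$.}\medskip

The image of $N_{j-1}$ in $\mathrm{GL}(V)$ is a nontrivial nilpotent $p'$-group.
Let $Q\neq1$ be one of its Sylow subgroups, and let $L$ be a critical subgroup of
$Q$. Then $N_{j-2}$ does not centralize $L$. Otherwise $Q$ would centralize $L$,
giving $Q=L$ and $Q=[Q,N_{j-2}]=1$.

\emph{A decomposition of $V$.} Let $V_\theta$ be a homogeneous component of $V$
for $L$. Suppose first that some $\Gamma_\theta$-invariant subgroup of $L$ acts
inhomogeneously on $V_\theta$. We then split $V_\theta$ into the homogeneous
components for this subgroup, and split its $\Gamma$-conjugates accordingly. If
there is no such subgroup, we keep the components for $L$. In either case we
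obtain a system of imprimitivity $V=\bigoplus_{\tau\in\Delta}V_\tau$. Each
$V_\tau$ is irreducible for $\Gamma_\tau$, and each projection
$\nu\mapsto\nu_\tau$ is induced by an element of $\FF L$. In the first case $L$
acts nontrivially on $\Delta$, so $\Delta$ is deep.

Suppose that $\Delta$ is not deep, so that we are in the second case. Let
$\bar L$ be the group induced by $L$ on $V_\tau$. Its centre consists of scalars,
and $\bar L/Z(\bar L)$ is a symplectic $\Gamma_\tau$-module under the commutator
form. A nonzero totally isotropic submodule would give an invariant abelian
subgroup acting inhomogeneously. Hence this module is an orthogonal sum of
nondegenerate irreducible submodules.

If $N_{j-3}$ centralized all of them, it would induce an abelian group of
automorphisms on $\bar L$. Then $N_{j-2}$ would centralize $\bar L$ for every
$\tau$, and so would centralize $L$. Thus some irreducible summand $E$ is not
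centralized by $N_{j-3}$, and $\Delta\ast E$ is defined. We write $E_\tau$ for the
copy of $E$ at $\tau$.

\emph{Subgroups $R_\tau\leq A_\tau$.} If $\Delta$ is deep, put $R_\tau=A_\tau$.
Otherwise let $S_\tau$ be the group induced by $A_\tau$ on $E_\tau$. If
$\ell(S_\tau)\leq d$, let $R_\tau$ be the preimage of the subgroup $S_\tau^\circ$
of Lemma \ref{orbit}$(b)$. If $\ell(S_\tau)>d$, call $\tau$ \emph{exceptional}
and put $R_\tau=C_{A_\tau}(E_\tau)$; then $w(R_\tau)\leq\varepsilon w(A_\tau)$.

Choose a pair $(\nu,\tau)\in\Lambda\times\Delta$ with $\nu_\tau\neq0$, and from
now on let $(\nu,\tau)$ be uniformly random in its $\Gamma$-orbit. We claim that
\begin{equation}\label{two}
\EE[w(R_\tau)]\leq1.005\,\beta,\qquad
\EE[w(R_\tau);\,R_\tau\text{ fixes }\nu_\tau]\leq0.015\,\beta .
\end{equation}
The first inequality is clear if $\Delta$ is deep. Otherwise, for nonexceptional
$\tau$, the group $R_\tau$ lies in the stabilizer of a random point of
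$\Delta\ast E$ over $\tau$ with probability at least $1-\varepsilon$. Taking the
exceptional $\tau$ into account as well, we get
$\EE[w(R_\tau)]\leq u(\Delta\ast E)+\varepsilon u(\Delta)$, and \eqref{error}
applies.

For the second inequality put $X=A_\tau\cap A_{p'}$ and
$\varphi_\tau=\dim C_{V_\tau}(X)/\dim V_\tau$. The sum of the $V_\tau$ over an
$A_{p'}$-orbit is an induced module, and the orbit has length at most $|A|$.
Hence $\EE[\varphi_\tau]\leq|A|\fix(V)\leq|A|\delta$. We show that
\begin{equation}\label{weil}
\dim C_{V_\tau}(R_\tau)/\dim V_\tau\leq|A|\varphi_\tau+\varepsilon
\end{equation}
for nonexceptional $\tau$. If $\Delta$ is deep this is clear, with $\varepsilon$
replaced by $0$.

Otherwise let $\psi$ be the Brauer character of $V_\tau$, put $X_0=X\cap R_\tau$,
and let $D$ be the preimage of $E_\tau$ in $\bar L$. For $s\in X\setminus X_0$ the
group induced by $D\langle s\rangle$ on $V_\tau$ is a $p'$-group, so $\psi$ is an
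ordinary character of it. Lemmas \ref{char} and \ref{orbit}$(b)$ give
$|\psi(s)|\leq\varepsilon\psi(1)/|S_\tau|$. Summing $\psi$ over $X$ yields
\[
|X|\dim C_{V_\tau}(X)\geq|X_0|\dim C_{V_\tau}(X_0)-|X|\varepsilon\psi(1)/|S_\tau|.
\]
Since $|X:X_0|\leq|S_\tau|\leq|A|$, this proves \eqref{weil}.

Given $\tau$, the vector $\nu_\tau$ is uniform on a $\Gamma_\tau$-orbit. By Lemma
\ref{average}, the left side of \eqref{weil} bounds the probability that $R_\tau$
fixes $\nu_\tau$. An exceptional $\tau$ contributes at most
$\varepsilon w(A_\tau)$. So the second expectation in \eqref{two} is at most
$20^\ell|A|^2\delta+\beta/200\leq0.015\,\beta$, as claimed.

\emph{The estimate for $u(\Lambda)$.} Apply Step 1 to $\Lambda$ and the preimage
of $L$ in $N_{j-1}$. Let $O$ be the $L$-orbit of $\nu$, choose $\sigma$ over $O$
as there, and put $T=A_\sigma$. Then $T$ stabilizes $O$, and
$\EE[w(T)]\leq\beta$. The event $A_\nu\not\leq T$ contributes at most
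$0.01\,\beta$ to $u(\Lambda)$. We divide the remaining contribution into two
parts.

If $T$ acts nontrivially on $O$, then by Lemma \ref{quarter}$(b)$ it fixes $\nu$
with conditional probability at most $\frac34$. This case contributes at most
$(\frac34+\frac1{80})\beta=0.7625\,\beta$.

If $T$ acts trivially on $O$, then it acts trivially on the $\FF L$-module
generated by $\nu$. This module contains $\nu_\tau$, so $T$ fixes $\nu_\tau$ and
$\tau$. When $\Delta$ is not deep, $V_\tau$ is homogeneous for $L$ and $T$
centralizes a nonzero $\FF L$-submodule of it. Then $T$ centralizes $\bar L$, and
hence $E_\tau$. Thus $T\leq R_\tau$ in all cases. Either $w(T)\leq w(R_\tau)/20$,
or $T=R_\tau$ and $R_\tau$ fixes $\nu_\tau$. By \eqref{two}, this case contributes
at most $(1.005/20+0.015)\beta$.

The three contributions add up to less than $0.85\,\beta$.\medskip

\textbf{Step 3.} \textit{We have $u(\Omega)<0.95\,\beta$.}\medskip

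The group induced by $N_j$ on $\Omega$ is nontrivial and nilpotent. Let $P\neq1$
be its Sylow $p$-subgroup for some $p$, and put $W=P/\Phi(P)$. Then
$W=[W,N_{j-1}]$, and $N_{j-1}$ acts on $W$ through the nilpotent group
$N_{j-1}/N_j$. The Hall $p'$-subgroup of this nilpotent group therefore has no
nonzero fixed vector in $W$. So no $\Gamma$-composition factor of $W$ is
centralized by $N_{j-1}$.

Let $O$ be a $P$-orbit in $\Omega$, and let $\tilde O$ be the set of
$\Phi(P)$-orbits in $O$. This is an affine space whose translation group
$W_O=P/P_\omega\Phi(P)$, where $\omega\in O$, is a nonzero quotient of $W$. Choose
$0\neq\xi\in W_O^*\leq W^*$, and let $\FF$ be an algebraic closure of $\FF_p$. Let
$V$ be an irreducible quotient of the $\FF\Gamma$-module generated by $\xi$, and
let $\nu\neq0$ be the image of $\xi$.

For some chief factor $U$ of $\Gamma$ in $N$, which is a composition factor of
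$W$, the module $U^*\otimes\FF$ is a sum of Galois conjugates of $V$. Hence $V$ is
centralized by $N_j$ but not by $N_{j-1}$, and $\fix(V)=\fix(U)\leq\delta$.

Now let $(O,\nu)$ be uniformly random in its $\Gamma$-orbit. By Step 2,
$\EE[w(A_\nu)]\leq0.85\,\beta$. Apply Step 1 to $\Omega$ and the preimage of $P$
in $N_j$. Choose $\omega$ and $\sigma$ over $O$ independently of $\nu$, and put
$T=A_\sigma$.

If $T$ acts nontrivially on the affine space $\tilde O$, it fixes $\omega$ with
conditional probability at most $\frac12$. If $T$ acts trivially on $\tilde O$,
it centralizes $W_O$, and so $T\leq A_\nu$. As $\frac12+\frac1{40}=0.525$, in both
cases
\[
\EE[w(A_\omega);\,A_\omega\leq T\mid\sigma,\nu]\leq0.525\,w(T)+0.475\,w(A_\nu).
\]
Together with \eqref{anc} this gives
\[
u(\Omega)\leq(0.01+0.525+0.475\cdot0.85)\beta<0.95\,\beta .
\]
This contradicts \eqref{goal}, and proves the Proposition with
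$\kappa_0=61(c+1)$. $\Box$

\section{Proof of Theorem}

In this section ``bounded'' means bounded in terms of $|A|$ and $r$. Put
$\Gamma=G\rtimes A$ and $k=\kappa_0\ell(A)$, and let $\delta$ be as in the
Proposition. We show that $|G:F_{2k+1}(G)|$ is bounded, so that
$\kappa=3\kappa_0$ will do.

\emph{Reduction to bounded exponent.} Apply Lemma \ref{rank} successively to
$G/F_i(G)$ for $i=0,\dots,k$. Fixed points of $A_{p'}$ in a $p$-group cover those
in its invariant sections. We therefore obtain a bounded number $r_1$ such that
$\dim C_V(A_{p'})\leq r_1$ for every prime $p$ and every $p$-chief factor $V$ of
$\Gamma$ in $F_{k+1}(G)$.

Call a chief factor $V$ of $\Gamma$ in $G$ \emph{small} if
$\dim V\leq r_1/\delta$. Let $N$ be the intersection of the subgroups $C_G(V)$
over all small $V$. A chief factor in $F_{k+1}(N)$ which is not centralized by
$N$ is not small and lies in $F_{k+1}(G)$, so it has $\fix(V)<\delta$. By the
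Proposition $f(F_{k+1}(N))\leq k$, and hence $N\leq F_k(G)$.

For small $V$, Lemma \ref{known}$(c)$ gives an abelian normal subgroup of bounded
index in $G/C_G(V)$. The intersection $K$ of the preimages of these subgroups
satisfies $K'\leq N$, so $K\leq F_{k+1}(G)$. Also $G/K$ is a subdirect product of
groups of bounded order. Consequently $\bar G=G/F_{k+1}(G)$ has bounded exponent
and bounded Fitting length.

\emph{The exceptional chief factors.} By Lemma \ref{rank}, each of the groups
\[
C_{O_p(\bar G/F_i(\bar G))}(A_{p'})
\]
has bounded rank. It also has bounded exponent, and hence bounded order. Only
boundedly many pairs $(p,i)$ give a nontrivial group. Take a chief series of
$\bar G\rtimes A$ passing through the Fitting series of $\bar G$. It follows that
the product of the numbers $|C_V(A_{p'})|$, over the factors $V$ of this series
lying in $\bar G$, is bounded.

Thus only boundedly many of these factors have $\fix(V)>\delta$. Each of them has
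bounded order, since $|V|\leq|C_V(A_{p'})|^{1/\delta}$. The intersection $\bar N$
of their centralizers in $\bar G$ therefore has bounded index. By the
Jordan--H\"older theorem, the Proposition applies to $\bar N$ and gives
$\bar N\leq F_k(\bar G)$. So $|G:F_{2k+1}(G)|\leq|\bar G:\bar N|$ is bounded.
$\Box$\medskip

\textit{Proof of Corollary.} The group is locally finite. By the Theorem, every
finite subgroup $X$ containing $A$ has a chain of normal subgroups
$1=Y_0\leq\dots\leq Y_{\kappa\ell(A)}$ with nilpotent factors, whose last term
has index bounded independently of $X$. Under intersection, the finite nonempty
sets of such chains form an inverse system. Its limit is nonempty
\cite[Theorem 1.K.1]{KW}, and taking unions along an element of the limit gives
the required series. $\Box$\medskip

We close with the two examples mentioned in the introduction.

Take distinct primes $p_1,q_1,\dots,p_n,q_n$ with $p_i\mid q_i-1$, and let $G$ be
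the iterated regular wreath product of cyclic groups of orders $q_1,\dots,q_n$.
Let $A$ be cyclic of order $p_1\cdots p_n$, with its $i$-th factor acting as a
power automorphism of order $p_i$ on the $i$-th base group. Then $C_G(A)=1$ and
$f(G)=n=\ell(A)$. Direct powers of $G$ show that $\kappa\ell(A)$ cannot be
replaced by anything less than $\ell(A)$.

Next let $H$ be any solvable group with an involution $s$. Let $V$ be the
permutation module over $\FF_2$ on the cosets of $\langle s\rangle$, and let $v$
be the basis vector of the trivial coset. The vectors in $[V,s]$ have coefficient
zero at every basis vector fixed by $s$. It follows that the centralizer of the
involution $vs$ in $V\rtimes H$ is the elementary abelian group
$C_V(s)\times\langle s\rangle$. Since $f(H)$ is arbitrary, bounds on the exponent
and derived length of $C_G(A)$ do not bound $f(G)$, even when $|A|=2$.

\end{document}
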